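# Painlevé VI for Jacobi β-ensembles at every rational β

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhang showed that, for the Jacobi unitary ensemble (β = 2) with a jump in the weight, the logarithmic derivative of the partition function satisfies a second-order polynomial differential equation in which the size n is only a parameter. We extend this to every rational β = 2p/q, with an equation of order at most p + q. The underlying system is the p-particle Calogero–Painlevé VI system, with explicit parameters. For irrational β we prove that no equation of order bounded in n exists.

## 1. Results

Let $\beta=2\kappa>0$ and $a,b,c>-1$. Let $A\ge0$ and $A+B\ge0$, not both zero. For $0<t<1$ put

$$
D_n(t)=\frac1{n!}\int_{[0,1]^n}\prod_{i<j}|x_i-x_j|^{\beta}\prod_{i=1}^n x_i^a(1-x_i)^b|x_i-t|^c\,(A+B\mathbf 1_{x_i>t})\,dx_i,
$$

$$
H_n(t)=t(t-1)\frac{d}{dt}\log D_n(t).
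$$

When $c=A=0$, $D_n$ is proportional to the probability that the Jacobi β-ensemble has no eigenvalue in $[0,t]$.

### Previous work

The main theorem of Chen and Zhang [CZ] concerns $\beta=2$, $c=0$. It says that $H_n$, shifted by an affine function of $t$, satisfies the σ-form of Painlevé VI. This equation has order two, is polynomial in $n,a,b$, and does not involve $A,B$. The gap probability had been treated by Haine and Semengue [HS]. For $\beta=2$ and $c\ne0$ see Forrester and Witte [FW1] and Min and Chen [MC].

For other β the best results I know are the following.

- For $\beta=1,4$ there are differential recursions in $n$ [AvM], and reductions of particular gap probabilities to $\beta=2$ [FW2].
- For every β, $D_n$ solves a linear system of rank $n+1$. This is due to Forrester and Rains [FR], extending Davis [Da]. They also observed that its monodromy has a special structure for rational β and is generically irreducible.
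- For even β, Rumanov [Ru1] related the soft-edge limit to a Calogero–Painlevé II system with $\beta/2$ particles, and asked for an extension to other β. Even for $\beta=6$, the identification with the probability distribution rests on unproved assumptions [GIKM, IP].
- At the central charges corresponding to even β, Bershtein, Grigorev and Shchechkin [BGS] solve a rank-two Riemann–Hilbert problem with apparent singularities, assuming analytic properties of conformal blocks. They obtain bilinear equations in the case corresponding to $\beta=4$.

To my knowledge, no Painlevé-type description of $D_n$, uniform in $n$, had been proved for any $\beta\notin\{1,2,4\}$.

### New results

In Theorems 1 and 2, $\kappa=p/q$ with $p,q$ coprime positive integers.

**Theorem 1.** There is a polynomial $\mathcal P$ with rational coefficients, depending only on β, such that

$$
\mathcal P\big(n,a,b,c;\ t,H_n,H_n',\dots,H_n^{(p+q)}\big)=0
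$$

for all $n\ge1$ and all $a,b,c,A,B$. It remains a nonzero polynomial when any value of $n$ is substituted. Moreover, for each individual $(n,a,b,c)$ there is a nonzero polynomial relation among $t,H_n,\dots,H_n^{(p+q)}$, independent of $A,B$ and of degree at most $\deg\mathcal P$.

For $\beta=2$ the bound on the order is 2, as in [CZ]. It is 3 for $\beta=1,4$, it is 4 for $\beta=6$, and it is 5 for $\beta=3$.

The equation is obtained by elimination from an explicit system. Write

$$
T=t(t-1),\qquad P(z)=z(z-1)(z-t),\qquad P'=\partial_zP,
$$

$$
\theta_0=a+1-\kappa,\qquad \theta_1=b+1-\kappa,\qquad \theta_t=c+1-\kappa,
$$

$$
\theta_\infty=a+b+c+1+2\kappa(n-1),\qquad \rho=-n\kappa,\qquad \tilde\rho=\rho+\theta_\infty .
$$

The index $e$ always runs over $\{0,1,t\}$. Note that $\rho+\tilde\rho=\sum_e\theta_e+\kappa-2$. In §2 we construct a polynomial $W(z)$, depending on $t$, as a $2q\times 2q$ Wronskian of Selberg-type integrals.

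**Theorem 2.** Let $n\ge q$, $a>\kappa-1$, $c\ge0$ and $A+B>0$. Assume either that $\kappa-c$ is not a positive integer, or that $c=0$ and $B\neq0$. Then, for $t$ outside a discrete subset of $(0,1)$, $W$ has degree $p$ and distinct zeros $\lambda_1,\dots,\lambda_p\notin\{0,1,t\}$. They have the following properties.

(i) They satisfy

$$
\begin{aligned}
\lambda_j''={}&\frac{P'(\lambda_j)}{2P(\lambda_j)}\lambda_j'^2-\Big(\frac1t+\frac1{t-1}+\frac1{\lambda_j-t}\Big)\lambda_j'\\
&+\frac{P(\lambda_j)}{2\kappa^2T^2}\bigg[\theta_\infty^2-\frac{\theta_0^2\,t}{\lambda_j^2}+\frac{\theta_1^2(t-1)}{(\lambda_j-1)^2}+\frac{(\kappa^2-\theta_t^2)T}{(\lambda_j-t)^2}
-\sum_{l\ne j}\Big(\frac{16P(\lambda_l)}{(\lambda_j-\lambda_l)^3}+\frac{4P'(\lambda_l)}{(\lambda_j-\lambda_l)^2}\Big)\bigg].
\end{aligned}\tag{1}
$$

As $t\to0$, the ratios $\lambda_j/t$ tend to the zeros $\zeta$ of the Jacobi polynomial $\mathsf P_p^{(a-\kappa,\,c-\kappa)}(1-2\zeta)$.

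(ii) $D_n$ satisfies a monic linear differential equation of order $q$. Its coefficients are rational functions of $n,a,b,c,t,\lambda_j,\lambda_j'$. These rational functions depend only on β and are computed by a finite recursion.

(iii) If β is an even integer, so that $q=1$, then for every $j$

$$
\kappa H_n=\frac{m_j^2}{P(\lambda_j)}-m_j\sum_e\frac{\theta_e}{\lambda_j-e}+\rho\tilde\rho(\lambda_j-t)-\sum_{l\ne j}\frac{m_j-m_l}{\lambda_j-\lambda_l}+\rho\sum_{l}(\lambda_l-t),\tag{2}
$$

where

$$
2m_j=\kappa\big(T\lambda_j'-\lambda_j(\lambda_j-1)\big)+P(\lambda_j)\Big(\sum_e\frac{\theta_e}{\lambda_j-e}+\sum_{l\ne j}\frac2{\lambda_j-\lambda_l}\Big).
$$

System (1) is Takasaki's Calogero–Painlevé VI system [Tak] in rational coordinates. For $\beta=2/q$ it is Painlevé VI itself. For $\beta=2$, $c=0$ it is the equation found in [CZ] for their function $W_{n-1}$.

Rationality of β is necessary.

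**Theorem 3.** Let β be irrational and $c=0$. For almost every $(a,b)$, every $n\ge2$ and all $A,B$ with $B\ne0$, the function $H_n$ satisfies no nonzero polynomial differential equation over $\mathbb C(t)$ of order less than $n-1$.

Thus **an equation of Chen–Zhang type exists if and only if β is rational.** We do not write $\mathcal P$ out, and we do not claim that the order $p+q$ is minimal.

The proofs use several known ideas:

- the Belavin–Polyakov–Zamolodchikov equation for β-integrals (see [Ru2, §3]);
- Dotsenko–Fateev contour deformations [DF];
- summation over a lattice to obtain numerical monodromy [ILT, BGS];
- Krichever's derivation of particle dynamics from poles [Kr].

The main new step is Proposition 6.

## 2. A polynomial Wronskian

Let $Z_k(t)$ be the integral of $\prod_{i<j}|x_i-x_j|^{2\kappa}\prod_i x_i^a(1-x_i)^b|x_i-t|^c$ over

$$
0<x_1<\dots<x_k<t<x_{k+1}<\dots<x_n<1 .
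$$

Then $D_n=\sum_kA^k(A+B)^{n-k}Z_k$. Let $f_k(z,t)$ be the same integral with the extra factor $\prod_i(z-x_i)^{-\kappa}$, taken with principal branches. Thus $f_k=z^\rho(Z_k+O(1/z))$ at infinity.

We may let the ordered points lie on an arc from $0$ through $t$ to $1$ that avoids $z$. Dragging this arc continues $f_k$ along every path on which $0,1,t,z$ stay distinct. The continuations are holomorphic in the parameters for $\Re a,\Re b,\Re c>-1$ and $\Re\kappa>0$.

Put $\nabla=T\partial_t+z(z-1)\partial_z$. Every $f=f_k$ satisfies

$$
\kappa\nabla f=Pf_{zz}+P\sum_e\frac{1-\theta_e}{z-e}\,f_z+\rho\tilde\rho\,(z-t)f.\tag{3}
$$

To see this, treat all three points $e$ as variables, with exponents $a_e\in\{a,b,c\}$. The integrand $\Phi$ satisfies

$$
\kappa\sum_i\partial_{x_i}\frac{\Phi}{z-x_i}=\Phi_{zz}-\sum_e\frac{a_e\Phi_z+\kappa\,\partial_e\Phi}{z-e}.
$$

For large exponents the left side integrates to zero. The integral of $\Phi$ is translation invariant and homogeneous of degree $n(a+b+c+1)+\kappa n(n-2)=-\rho\tilde\rho/\kappa$. These two facts eliminate the derivatives with respect to the endpoints $0$ and $1$, and give (3). Analytic continuation removes the restriction on the exponents.

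From now on $z$ starts in the upper half-plane. Let $f_k^{\rm R}$ and $f_k^{\rm L}$ be obtained by continuing the principal branch from the lower half-plane through $(t,1)$ and through $(0,t)$, respectively. Put $\omega=\mathrm e^{2\pi i\kappa}$.

**Lemma 4.** There are solutions $g_0,\dots,g_{n-1}$ of (3) such that, with $g_{-1}=g_n=0$,

$$
f_k^{\rm R}=\omega^{n-k}(f_k+\omega^{-1}g_k),\qquad f_k^{\rm L}=\omega^{n-k}(f_k+\mathrm e^{-i\pi c}g_{k-1}).
$$

*Proof.* Define $g_k$ by the first formula. By analyticity it suffices to treat $0<\kappa<1$ and $z$ vertically above $t$. In both continuations the arc can then be collapsed onto $[0,1]$ together with a spike running from $t$ up to $z$, clockwise round $z$, and back to $t$. For each point after the tip of the spike, $(z-x)^{-\kappa}$ is $\omega$ times its principal value.

Suppose $r$ points lie on the spike, numbered downwards from $z$. Move the $j$-th from the ascending to the descending side. This reverses its orientation and multiplies its factor $(z-x)^{-\kappa}$ by $\omega$. For each of the $j-1$ higher points, it also changes the argument of "later point minus earlier point" from $\pi/2$ to $-\pi/2$, which gives a factor $\omega^{-1}$. Summing over the choices of side therefore gives

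$$
\prod_{j=1}^r(1-\omega^{2-j}),
$$

which vanishes for $r\ge2$.

The term $r=0$ is $\omega^{n-k}f_k$. Let $I_k$ be the principal-branch integral with $k$ points in $(0,t)$, with $n-k-1$ points in $(t,1)$, and with one point on $[t,z]$ carrying $(x-t)^c$. The term $r=1$ in $f_k^{\rm R}$ is $\omega^{n-k-1}(1-\omega)I_k$. In $f_k^{\rm L}$ the point on the spike carries $(t-x)^c$ instead, and the term is $\omega^{n-k}(1-\omega)\mathrm e^{-i\pi c}I_{k-1}$. So $g_k=(1-\omega)I_k$ satisfies both formulas. ∎

We need the following special case of the Frobenius method for Fuchsian partial differential equations [Tah].

**Lemma 5.** Let $\vartheta=x\partial_x$, let $\mu_1-\mu_2\notin\mathbb Z$, and let $h_1,h_2,h_3$ be holomorphic near $(0,t_0)$. Suppose

$$
(\vartheta-\mu_1)(\vartheta-\mu_2)u=x(h_1\partial_t+h_2\vartheta+h_3)u
$$

on the product of a sector with vertex $0$ and a disc about $t_0$. Then near $(0,t_0)$ we have $u=x^{\mu_1}u_1+x^{\mu_2}u_2$, with $u_1,u_2$ holomorphic at $(0,t_0)$.

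*Proof.* A constant linear transform $Y$ of $(u,\vartheta u)$ satisfies $\vartheta Y=(\Lambda+\sum_{j\ge0}x^{j+1}\mathcal B_j)Y$. Here $\Lambda=\operatorname{diag}(\mu_1,\mu_2)$, and the $\mathcal B_j$ are matrices of first-order operators in $t$. Set $\mathcal G_0=\mathcal E_0=1$ and

$$
(m-\operatorname{ad}\Lambda)\mathcal G_m=\sum_{j<m}\mathcal B_j\mathcal G_{m-1-j},\qquad (m-\operatorname{ad}\Lambda)\mathcal E_m=-\sum_{j<m}\mathcal E_{m-1-j}\mathcal B_j .
$$

Use supremum norms on small discs about $t_0$, and let the radius shrink by $d\le1$. Cauchy's estimate gives $\|\mathcal B_j\|\le C^{j+1}/d$. Also $\|(m-\operatorname{ad}\Lambda)^{-1}\|\le C/m$. Spend $d/m$ of the loss on $\mathcal B_j$, and use $(1-1/m)^{1-m}\le \mathrm e$. Induction then gives $\|\mathcal G_m\|,\|\mathcal E_m\|\le(C_1/d)^m$ for large $C_1$.

Hence $\mathcal G=\sum\mathcal G_mx^m$ and $\mathcal E=\sum\mathcal E_mx^m$ converge for small $x$. The recursions give $\vartheta(\mathcal E\mathcal G)=[\Lambda,\mathcal E\mathcal G]$, so the two series are mutually inverse. They also give $\vartheta(\mathcal EY)=\Lambda\mathcal EY$. Thus $Y=\mathcal Gx^\Lambda Y_0(t)$ with $Y_0$ holomorphic. ∎

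Equation (3) has this form at $z=e$, with $x=z-e$ and exponents $0,\theta_e$. It also has this form at infinity, with $x=1/z$ and exponents $-\rho,-\tilde\rho$.

Now let $\kappa=p/q$, $N=2q$ and $\eta=(A/(A+B))^q$. For $0\le j<q$ put

$$
F_j=\sum_{m\ge0}\eta^mf_{j+mq},\qquad G_j=\sum_{m\ge0}\eta^mg_{j+mq},
$$

where terms with index out of range are zero. For $0\le r\le N$, let $\mathrm{Wr}_r$ be the determinant formed from the $z$-derivatives of these $N$ functions, of the orders $0,\dots,N$ other than $r$. Define

$$
W_r=P^{N-r}\prod_e(z-e)^{q^2-q\theta_e}\,\mathrm{Wr}_r,\qquad W=W_N .
$$

**Proposition 6.** $W_r$ is a polynomial in $z$ of degree at most $p+2(N-r)$.

*Proof.* By continuity we may assume that $\theta_e\notin\mathbb Z$, $\theta_\infty\notin\mathbb Q$ and $\eta\ne0,\mathrm e^{i\pi cq}$. Since $\omega^q=1$, Lemma 4 gives

$$
F_j^{\rm R}=\omega^{n-j}(F_j+\omega^{-1}G_j),\qquad F_j^{\rm L}=\omega^{n-j}(F_j+\mathrm e^{-i\pi c}G_{j-1}),\qquad G_{-1}:=\eta G_{q-1}.
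$$

By the assumption on $\eta$, each of the families $(F,F^{\rm R})$, $(F^{\rm R},F^{\rm L})$ and $(F^{\rm L},\omega^nF)$ is an invertible constant linear transform of $(F,G)$. In these three families, the second half is the clockwise continuation of the first half around $1$, $t$ and $0$, respectively.

By Lemma 5, near each $e$ we may therefore replace $(F,G)$ by $q$ holomorphic functions and $q$ functions of the form $(z-e)^{\theta_e}\times$ holomorphic. Fix $t$. Column operations make the orders in the two groups at least $0,\dots,q-1$ and $\theta_e,\dots,\theta_e+q-1$. So $\mathrm{Wr}_r$ is a holomorphic function times $z-e$ to the power

$$
q\theta_e+q(q-1)-\big(\tfrac12N(N+1)-r\big)=q\theta_e-q^2-(N-r).
$$

Thus $W_r$ is holomorphic at all three points. The three loops generate the fundamental group, so $W_r$ is entire.

At infinity, $F_j$ has exponent $\rho$, and $G_j$ is a sum of parts with exponents $\rho$ and $\tilde\rho$. Expand the determinant. A term with $m$ columns of exponent $\tilde\rho$ contributes to $W_r$ a meromorphic function times $z^{(m-q)\theta_\infty}$. Since $W_r$ is single-valued, only $m=q$ survives. The same column operations bound the degree by

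$$
q(\rho+\tilde\rho)-q(q-1)-\big(\tfrac12N(N+1)-r\big)+3(N-r)+3q^2-q\sum_e\theta_e=q\kappa+2(N-r).\qquad∎
$$

## 3. The zeros as t → 0

In §§3–5 we assume the hypotheses of Theorem 2. The coefficients of $W$ are analytic in $t$. So it suffices to show, for small $t$, that $W$ has $p$ distinct zeros outside $\{0,1,t\}$.

Put $s_k=k(a+c+1-\kappa)+\kappa k(k-1)$. This sequence is strictly increasing. Let $\varphi_0=1$ and

$$
\varphi_k(\zeta)=\int_{0<u_1<\dots<u_k<1}\prod_{i<j}(u_j-u_i)^{2\kappa}\prod_iu_i^a(1-u_i)^c(\zeta-u_i)^{-\kappa}\,du .
$$

Let $\varphi_k+\chi_k$ be its continuation from the lower half-plane through $(0,1)$.

In $f_k$ and $f_k^{\rm L}$ substitute $z=t\zeta$, and $x_i=tu_i$ for $i\le k$, with $\zeta$ in a small disc in the upper half-plane. For $f_k^{\rm L}$ the $u_i$ run along a fixed arc above this disc. In each remaining variable the integrand is dominated by a multiple of $x^{a+c-\kappa}(1-x)^b$, which is integrable. Dominated convergence and Lemma 4 give

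$$
t^{-s_k}f_k(t\zeta,t)\to C_k\varphi_k,\qquad t^{-s_k}g_{k-1}(t\zeta,t)\to \mathrm e^{i\pi c}C_k\chi_k,\qquad C_k\ne0.\tag{4}
$$

The derivation of (3), with two points $e$ instead of three, shows that $\varphi_k$ and $\chi_k$ are eigenfunctions of

$$
\mathcal J=\zeta(\zeta-1)\Big(\partial_\zeta^2+\Big(\frac{1-\theta_0}{\zeta}+\frac{1-\theta_t}{\zeta-1}\Big)\partial_\zeta\Big)
$$

with eigenvalue $\kappa s_k$. Hence, for $k\geq1$, $\varphi_k$ is a nonzero multiple of $\zeta^{-\kappa k}\,{}_2F_1(\alpha_1,\alpha_2;\alpha_3;1/\zeta)$, where

$$
\alpha_1=\kappa k,\qquad \alpha_2=\kappa k+\theta_0,\qquad \alpha_3=\alpha_1+\alpha_2+\theta_t .
$$

The numbers $\alpha_1,\alpha_2,\alpha_3-\alpha_1,\alpha_3-\alpha_2$ are positive. By Gauss's connection formulas [DLMF, §15.8], $\varphi_k$ therefore contains both local exponents at $\zeta=1$ if $\theta_t\notin\mathbb Z$, and a nonzero logarithmic term otherwise. In neither case is it an eigenvector of the local monodromy. So $\varphi_k$ and $\chi_k$ are linearly independent.

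By (4), $W(t\zeta)$, divided by a suitable power of $t$, converges to a nonzero multiple of

$$
\zeta^{q^2-q\theta_0}(\zeta-1)^{q^2-q\theta_t}\,\mathrm{Wr}(\varphi_0,\dots,\varphi_{q-1},\chi_1,\dots,\chi_q).
$$

Put $m=q-1$. The functions $\varphi_k,\chi_k$ with $1\le k\le m$ form a basis of the kernel of the monic operator

$$
M=(\zeta(\zeta-1))^{-m}\prod_{k=1}^m(\mathcal J-\kappa s_k).
$$

By Abel's formula their Wronskian is a nonzero multiple of $\zeta^{m\theta_0-m^2}(\zeta-1)^{m\theta_t-m^2}$. Up to sign, the full Wronskian is this one times $\mathrm{Wr}(M\varphi_0,M\chi_q)$. The limit is therefore a nonzero multiple of

$$
Y=\zeta^{1-\theta_0}(\zeta-1)^{1-\theta_t}\,\partial_\zeta\chi_q\not\equiv0 .
$$

By Proposition 6, $Y$ is a polynomial of degree at most $p$. The eigenvalue equation for $\chi_q$ gives Jacobi's equation

$$
\zeta(\zeta-1)Y_{\zeta\zeta}+\big(\theta_0(\zeta-1)+\theta_t\zeta\big)Y_\zeta=p(p-1+\theta_0+\theta_t)Y .
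$$

The degree of $Y$ must be $p$ or $1-p-\theta_0-\theta_t$. The latter is less than $\kappa-p\le0$. So $Y$ has degree $p$ and is proportional to $\mathsf P_p^{(a-\kappa,c-\kappa)}(1-2\zeta)$. This proves the limit in Theorem 2(i).

The zeros of $Y$ outside $\{0,1\}$ are simple. A zero at $0$ would have order $\kappa-a<1$, which is impossible. A zero at $1$ would have order $\kappa-c$. This settles the case in which $\kappa-c$ is not a positive integer.

There remains the case $c=0$, $q=1$, $\eta\ne1$. For $\eta=1$, the functions $F_0=\sum f_k$ and $G_0=F_0^{\rm R}-F_0$ do not depend on $t$. They are therefore regular at $z=t$. Since $1-\theta_t=p$, the polynomial $W|_{\eta=1}$ is a multiple of $(z-t)^p$.

For general $\eta$ the Wronskian differs from this one by $\sum_{k+l\ge1}(\eta^{k+l}-1)\mathrm{Wr}(f_k,g_l)$. By (4) and $2s_1<s_2$, the term $(k,l)=(1,0)$ dominates. Also $\zeta^{1-\theta_0}(\zeta-1)^{1-\theta_t}\mathrm{Wr}(\varphi_1,\chi_1)$ is a nonzero constant. Hence $W(t\zeta)$ is proportional to

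$$
(\zeta-1)^p+t^{s_1}\big(C+o(1)\big),\qquad C\ne0,
$$

where $o(1)$ is a polynomial of degree at most $p$ whose coefficients tend to zero. Rescaling $\zeta-1$ by $t^{s_1/p}$ shows that, for small $t$, the zeros are distinct, close to $1$, and different from $1$. This proves the first assertion of Theorem 2.

## 4. The motion of the zeros

Put $\delta=\sqrt P\,\partial_z$ and $\varepsilon=(z-t)/2$. Since $\nabla\log P=3z+t-2$, we have $[\nabla,\delta]=-\varepsilon\delta$. The substitution $\psi=f\prod_e(z-e)^{1/4-\theta_e/2}$ turns (3) into $\mathcal H\psi=0$, where

$$
\mathcal H=\kappa\nabla-\delta^2+U,\qquad U=\sum_e\Big(\frac{\theta_e^2}4-\frac1{16}\Big)\frac{P'(e)}{z-e}+\frac{\theta_\infty^2-(\kappa-\frac12)^2}{4}\,z+U_0 .
$$

Here $U_0$ is a polynomial in $n,a,b,c,t$.

Let $L=\sum_{k=0}^Nl_k\delta^{N-k}$, with $l_0=1$, annihilate the $N$ functions $\psi$ coming from the $F_j$ and $G_j$. Their Wronskian with respect to $\delta$ is exactly $W$, so $l_1=-\delta\log W$. By Proposition 6 and $\deg W=p$:

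- each $P^{-k/2}l_k$ is rational in $z$, with at most simple poles at the $\lambda_j$;
- $L$ has a regular singularity at infinity.

Define

$$
K(z,\lambda)=\frac{2P(\lambda)}{(z-\lambda)^2}+\frac{P'(\lambda)}{z-\lambda}=-2\delta^2\log(z-\lambda)+z-\lambda,
$$

$$
\tilde U=U+2\delta l_1+\kappa N\varepsilon=U+\sum_j\big(K(z,\lambda_j)+\lambda_j-t\big),\qquad\tilde{\mathcal H}=\kappa\nabla-\delta^2+\tilde U .
$$

With this choice of $\tilde U$, the operator $\tilde{\mathcal H}L-L\mathcal H$ is an ordinary differential operator in $z$ of order less than $N$. It kills $N$ independent functions, so

$$
\tilde{\mathcal H}L=L\mathcal H.\tag{5}
$$

*Proof of (1).* Fix $\lambda=\lambda_j$. Use the local coordinate $x=\int_\lambda^zdz/\sqrt P$, and write a dot for $\kappa T\,d/dt$. Put

$$
y=y_j=\kappa\,\frac{T\lambda'-\lambda(\lambda-1)}{\sqrt{P(\lambda)}} .
$$

Then $\delta=\partial_x$. The relation $[\nabla,\delta]=-\varepsilon\delta$ gives

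$$
\kappa\nabla=\kappa T\partial_t|_x+(-y+\nu_1x+\nu_2x^2+\cdots)\partial_x,\qquad \nu_1=\tfrac\kappa2(\lambda-t),\quad\nu_2=\tfrac\kappa4\sqrt{P(\lambda)} .
$$

Also $\tilde U=2x^{-2}+v_0+v_1x+\cdots$.

By the Cauchy–Kovalevskaya theorem, with data on a line $z=\text{const}$, the equation $\mathcal H\psi=0$ has local solutions with any prescribed finite $z$-jet at a regular point. Since $l_1$ has a pole, we can choose $\psi$ so that $L\psi=u_{-1}/x+u_0+u_1x+\cdots$ with $u_{-1}\ne0$. The coefficients of $x^{-2},x^{-1},x^0$ in $\tilde{\mathcal H}L\psi=0$ give

$$
\begin{aligned}
yu_{-1}&=-2u_0,\\
\dot u_{-1}-\nu_1u_{-1}&=-2u_1-v_0u_{-1},\\
\dot u_0-\nu_2u_{-1}-yu_1&=-v_0u_0-v_1u_{-1}.
\end{aligned}
$$

Differentiating the first equation and using the other two yields $\dot y+\nu_1y=2(v_1-\nu_2)$.

The first four $x$-derivatives of $z$ are $\sqrt P$, $P'/2$, $P''\sqrt P/2$ and $3P+P'P''/4$. Hence the coefficient of $x$ in $K(z,\lambda)$ is

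$$
\sqrt{P(\lambda)}\,\partial_\lambda\Big(\frac{P'(\lambda)^2}{16P(\lambda)}-\frac\lambda2\Big)=\frac{\sqrt{P(\lambda)}}{16}\,\partial_\lambda\Big(\lambda+\sum_e\frac{P'(e)}{\lambda-e}\Big).
$$

Adding the remaining contributions to $v_1$, we obtain

$$
\dot y+\nu_1y=2\sqrt{P(\lambda)}\,\partial_\lambda\Big[\frac{\theta_\infty^2-\kappa^2}4\lambda+\sum_e\frac{\theta_e^2P'(e)}{4(\lambda-e)}+\sum_{l\ne j}K(\lambda,\lambda_l)\Big].\tag{6}
$$

By the definition of $y$, the left side multiplied by $\sqrt{P(\lambda)}/\kappa^2$ equals

$$
T^2\Big[\lambda''-\frac{P'(\lambda)}{2P(\lambda)}\lambda'^2+\Big(\frac1t+\frac1{t-1}+\frac1{\lambda-t}\Big)\lambda'\Big]-\frac{P(\lambda)}2\Big(1+\frac T{(\lambda-t)^2}\Big).
$$

Since $P'(0)=t$, $P'(1)=1-t$ and $P'(t)=T$, equation (6) is (1). ∎

## 5. Recovering the partition function

Let $\mathcal R$ be the polynomial ring over $\mathbb Q$ in the symbols $n,a,b,c,t,\lambda_j,\lambda_j'$, with the following elements inverted:

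$$
T,\qquad P(\lambda_j),\qquad \lambda_j-\lambda_l\ \ (j\neq l),\qquad \theta_\infty+1,\dots,\theta_\infty+q .
$$

The last ones are nonzero under our hypotheses, because $\theta_\infty>-1$. System (1) defines a derivation $d/dt$ of $\mathcal R$. Put $\mathcal S=\mathcal R\big[z,\,1/P,\,1/\prod_j(z-\lambda_j)\big]$.

Every $h\in\mathcal S$ can be written as

$$
h=\delta(\sqrt P\,\hat h)+h_0+h_1z+\sum_j\frac{h_{(j)}}{z-\lambda_j},\qquad \hat h\in\mathcal S,\quad h_0,h_1,h_{(j)}\in\mathcal R.\tag{7}
$$

Indeed, $\delta(\sqrt P\,\hat h)=P\hat h_z+P'\hat h/2$. For $\hat h=z^m$, $(z-e)^{-m}$ and $(z-\lambda_j)^{-m}$, its leading terms are respectively

$$
(m+\tfrac32)z^{m+2},\qquad(\tfrac12-m)P'(e)(z-e)^{-m},\qquad-mP(\lambda_j)(z-\lambda_j)^{-m-1}.
$$

So all other partial fractions can be removed successively. The same leading terms show that the decomposition is unique. This remains true for numerical values of the symbols, with $\hat h$ any rational function.

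*Proof of Theorem 2(ii).* Set $l_{N+1}=0$. For $1\le k\le N$, the coefficient of $\delta^{N-k}$ in (5) gives

$$
2\delta l_{k+1}=\kappa(\nabla+k\varepsilon)l_k-\delta^2l_k+2l_k\,\delta l_1-\sum_{i<k}l_i\,\delta^{k-i}\Big[\kappa\tbinom{N-i}{k-i+1}\varepsilon+\tbinom{N-i}{k-i}U\Big].\tag{8}
$$

We show that $l_k$ is given by a formula depending only on β, lying in $\mathcal S$ for even $k$ and in $\sqrt P\,\mathcal S$ for odd $k$. This holds for $l_0$ and $l_1$.

Let $k$ be even, $2\le k\le N$, and suppose $l_0,\dots,l_{k-1}$ are known. Equation (8) with index $k-1$ gives $\partial_zl_k\in\mathcal S$. Integrate its partial fractions, omitting the simple poles, whose coefficients vanish on the actual solution. This gives $l_k=l_k^0+\gamma_k(t)$, with $l_k^0\in\mathcal S$ known. Now (8) with index $k$ reads

$$
2\delta(l_{k+1}-\gamma_kl_1)=h+\kappa T\gamma_k'+\tfrac12\kappa k\gamma_k(z-t),
$$

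where $h\in\mathcal S$ is the right side of (8) with $l_k^0$ in place of $l_k$. Uniqueness in (7) forces

$$
\gamma_k=-\frac{2h_1}{\kappa k},\qquad l_{k+1}=\gamma_kl_1+\tfrac12\sqrt P\,\hat h.\tag{9}
$$

This completes the induction.

Some constant linear combination of the $F_j$ has leading coefficient $D_n$ at infinity. The corresponding $\psi$ has an expansion

$$
\psi=\sum_{m\ge0}\psi_m(t)z^{\sigma-m},\qquad \psi_0=D_n,\qquad \sigma=\rho+\tfrac34-\tfrac12\sum_e\theta_e .
$$

Both $\mathcal H$ and $\tilde{\mathcal H}$ send $z^s$ to $-J(s)z^{s+1}+\cdots$, where $J(s)=(s-\sigma)(s-\sigma-\theta_\infty)$. In particular $J(\sigma-m)=m(m+\theta_\infty)$. So $\mathcal H\psi=0$ gives, for $m\le q$,

$$
\psi_m=\frac{(\kappa T)^mD_n^{(m)}}{J(\sigma-1)\cdots J(\sigma-m)}+\text{an $\mathcal R$-linear combination of lower derivatives}.
$$

Write $Lz^s=I(s)z^{s+q}+\cdots$, where $I$ is a monic polynomial. By (5), $J(s+q)I(s)=I(s+1)J(s)$. Hence $I(s)=J(s)J(s+1)\cdots J(s+q-1)$.

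The coefficient of $z^\sigma$ in $L\psi=0$ is $I(\sigma-q)\psi_q$ plus an $\mathcal R$-linear combination of $\psi_0,\dots,\psi_{q-1}$. It therefore reads

$$
(\kappa T)^qD_n^{(q)}+\text{an $\mathcal R$-linear combination of lower derivatives}=0.\qquad∎
$$

*Proof of Theorem 2(iii).* Here $q=1$, and the Wronskian of $F_0,G_0$ is $\mathrm{Wr}=W\prod_e(z-e)^{\theta_e-1}$. Subtract their second-order equation in $z$ from (3). Both functions then satisfy

$$
\kappa\nabla f=P\frac{W_z}{W}f_z-\Theta f\tag{10}
$$

with a rational function $\Theta(z)$. Differentiating $\mathrm{Wr}$ by means of (10) gives

$$
2\Theta=P\frac{W_{zz}}W+P\frac{W_z}W\sum_e\frac{\theta_e}{z-e}-\kappa\nabla\log\mathrm{Wr}-\kappa(2z-1).
$$

Each $\nabla\log(z-e)$ is a polynomial. So the only finite poles of $\Theta$ are simple poles at the $\lambda_j$, with residues $m_j$.

Insert $F_0\propto z^\rho(D_n+O(1/z))$ in (10) and use $\kappa=p$. This gives

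$$
\Theta=\rho\sum_l(\lambda_l-t)-\kappa H_n+\sum_l\frac{m_l}{z-\lambda_l}.
$$

As $\lambda_j$ is a simple zero of $\mathrm{Wr}$, one of $F_0,G_0$, say $f$, is nonzero there. Equate the right sides of (3) and (10), and expand at $\lambda_j$. The polar term gives $f_z/f=m_j/P(\lambda_j)$ at that point. The constant term then gives (2). ∎

## 6. Proof of Theorem 1

Theorem 2 alone would give order $2p+q-1$. To reach $p+q$, we show that the relation $l_{N+1}=0$ leaves at most one of the $p$ velocities free.

Adjoin $\pi_j=\sqrt{P(\lambda_j)}$ to $\mathcal R$, and use the $y_j$ as variables in place of the $\lambda_j'$. "Degree" means total degree in $y_1,\dots,y_p$. By (6),

$$
\kappa\nabla=\sum_jy_j\pi_j\partial_{\lambda_j}+\text{an operator that does not raise the degree}.
$$

Put $E_{k,j}=\sqrt{P(z)}/(z-\lambda_j)$ for odd $k$, and $E_{k,j}=\pi_j/(z-\lambda_j)$ for even $k$. Direct differentiation gives

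$$
\pi_j\partial_{\lambda_j}E_{k,j}=-\delta E_{k+1,j}+\begin{cases}0,&k\text{ odd},\\ (z-\lambda_j)/2,&k\text{ even}.\end{cases}\tag{11}
$$

Set $\gamma_0=1$, and $\gamma_k=0$ for odd $k$. We claim that, for $1\le k\le N+1$, the formulas of §5 have the shape

$$
l_k=\gamma_k+\sum_jr_{k,j}E_{k,j}+(\text{degree}\le k-2),\qquad\gamma_k=\bar\gamma_k+(\text{degree}\le k-1).
$$

Here $r_{k,j},\bar\gamma_k\in\mathbb Q[y]$ are homogeneous of degrees $k-1$ and $k$, and

$$
r_{1,j}=-1,\qquad r_{k+1,j}=-\tfrac12y_jr_{k,j}-\bar\gamma_k,\qquad \kappa k\bar\gamma_k=-\sum_jy_jr_{k,j}\quad(k\text{ even}).\tag{12}
$$

The claim is clear for $k=1$. Suppose it holds for the earlier indices, and omit $\gamma_k$ from $l_k$. The right side of (8) then has degree at most $k$, and its part of degree $k$ is $\sum_jy_jr_{k,j}\pi_j\partial_{\lambda_j}E_{k,j}$. Apply (11), and then integrate if $k$ is odd, or use (9) if $k$ is even. This gives (12) and the next step of the claim.

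Put $X_j=y_j^2/4$ and $\Gamma(X)=\sum_{m=0}^q\bar\gamma_{2m}X^{q-m}$, with $\bar\gamma_0=1$. Solving (12) gives

$$
r_{N+1,j}=-\Gamma(X_j),\qquad \kappa m\bar\gamma_{2m}=-\sum_{i=1}^m\bar\gamma_{2m-2i}\sum_jX_j^i\quad(1\le m\le q).\tag{13}
$$

Let $Q_j$ be the coefficient of $(z-\lambda_j)^{-1}$ in the formula for $l_{N+1}/\sqrt P$. It vanishes on our solutions. It has degree at most $N$, and its part of degree $N$ is $-\Gamma(X_j)$.

**Lemma 7.** If $\Gamma(X_j)=0$ for all $j$, then $X_1=\dots=X_p$.

*Proof.* The function $\Gamma(X)\sum_j(X-X_j)^{-1}$ is then a polynomial. By (13), its coefficient of $X^{q-1-m}$ is $(p-\kappa m)\bar\gamma_{2m}=\kappa(q-m)\bar\gamma_{2m}$. So it equals $\kappa\,d\Gamma/dX$. A root of $\Gamma$ of multiplicity $\nu$ therefore occurs exactly $p\nu/q$ times among the $X_j$. Since $p$ and $q$ are coprime and $\deg\Gamma=q$, we get $\nu=q$. ∎

Fix complex values of $n,a,b,c,t,\lambda_j,\pi_j$. By Lemma 7, the projective closure of $\{y:Q_1=\dots=Q_p=0\}$ has only finitely many points at infinity. So this set has dimension at most 1. Hence the whole variety $\mathcal X$ defined by the $Q_j$, with $n$ treated as a variable, has dimension at most $p+6$.

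By Theorem 2, every derivative of $H_n$ is given by a regular function on $\mathcal X\times\mathbb C^{q-1}$ that depends only on β. The last coordinates stand for $D_n^{(i)}/D_n$, $1\le i<q$. This variety has dimension at most $p+q+5$ and is defined over $\mathbb Q$. So the $p+q+6$ functions

$$
n,\ a,\ b,\ c,\ t,\ H_n,\dots,H_n^{(p+q)}
$$

satisfy a nonzero polynomial relation $\mathcal P_0=0$ over $\mathbb Q$.

For each $n\ge q$, this relation holds on the open set of parameters covered by Theorem 2. Since $D_n$ is positive and real-analytic in $(a,b,c,t)$, it holds for all $a,b,c>-1$. By continuity it also holds when $A+B=0$.

Write $\mathcal P_0=g(n)\mathcal P_1$, where $\mathcal P_1$ does not vanish identically at any value of $n$. The relation $\mathcal P_1=0$ holds for all but finitely many positive integers $n$. Each exceptional $n$ has its own nonzero relation, polynomial in $a,b,c$:

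- For $n\ge q$, repeat the dimension count with $n$ fixed.
- For $n<q$, use [FR, Proposition 1]. It says that $D_n$ is the first component of a solution of $\mathbf u'=(Y^+/t+Y^-/(1-t))\mathbf u$, where $Y^\pm$ are $(n+1)\times(n+1)$ matrices polynomial in $a,b,c,\kappa$. This gives a linear equation of order at most $n+1$ for $D_n$, and so an equation of order at most $n$ for $H_n$.

Let $\mathcal P$ be the product of $\mathcal P_1$ and these finitely many polynomials.

Finally, suppose $\mathcal P$ vanishes identically at some $(n,a,b,c)$. Restrict it to a real line through $(a,b,c)$ on which it is not identically zero. Divide by the highest possible power of the line parameter, and let that parameter tend to zero. The result is a nonzero relation of no larger degree, independent of $A,B$. ∎

## 7. Proof of Theorem 3

Put $m=n-1$. Differentiating the integral with $c=0$ gives

$$
D_n'=-Bt^a(1-t)^b\,v,
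$$

where $v>0$ is $D_m$ with $c=2\kappa$. In this section $Z_0,\dots,Z_m$ denote the $m$-point integrals with $c=2\kappa$, and $V$ is their span. So $v\in V$.

We use the connection formula of Forrester and Rains [FR, Proposition 4]. For generic $a$, the space $V$ has a basis

$$
\phi_l=t^{\,l(a+c+1)+\kappa l(l-1)}\times(\text{holomorphic at }0),\qquad 0\le l\le m,
$$

such that

$$
Z_k=\sum_{l\ge k}C_{lk}(a)\phi_l,\qquad C_{lk}(a)=\prod_{j=1}^{l-k}\frac{\sin\pi(l+1-j)\kappa\ \sin\pi(a+(l-j)\kappa)}{\sin\pi j\kappa\ \sin\pi(a+c+1+(2l-j-1)\kappa)} .
$$

The reflection $x\mapsto1-x$ gives a corresponding basis $\tilde\phi_l$ at $t=1$, with $Z_k=\sum_{l\ge m-k}C_{l,m-k}(b)\tilde\phi_l$. Discarding a null set, assume that $1,\kappa,a,b$ are linearly independent over $\mathbb Q$. The local monodromies $M_0,M_1$ are diagonal in these respective bases, with distinct eigenvalues.

*Irreducibility.* For $k<m$, the function $C_{mk}(a)$ has a pole at $a=-(m+k+1)\kappa$, and no $C_{mk'}$ with $k'>k$ has a pole there. So $C_{m0},\dots,C_{mm}$ are linearly independent functions of $a$.

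Each $\tilde\phi_l$ is a nontrivial combination of the $Z_k$, with coefficients independent of $a$. Its $\phi_m$-coefficient is therefore nonzero for almost every $(a,b)$.

A nonzero invariant subspace contains some $\tilde\phi_l$, and hence contains $\phi_m$. But $\phi_m=Z_m=\sum_lC_{l0}(b)\tilde\phi_l$, and all these coefficients are nonzero. So the subspace is $V$.

*The monodromy group.* We use a standard torus argument (compare [Ka, Chapter 1]). The Zariski closure of the group generated by $M_0$ is the connected torus

$$
\{\operatorname{diag}(x^lw^{l(l-1)}):x,w\in\mathbb C^\times\},
$$

and likewise for $M_1$. So the Zariski closure of the group generated by $M_0$ and $M_1$ is connected, and its Lie algebra $\mathfrak g$ acts irreducibly.

The first torus acts on the matrix unit $\mathsf E_{lk}$, $l\ne k$, by the character with exponents $(l-k,\,(l-k)(l+k-1))$. These characters are nontrivial and pairwise distinct. Hence $\mathfrak g$ is spanned by diagonal matrices and matrix units. By irreducibility, the directed graph formed by these units is strongly connected. Commutators then give every $\mathsf E_{lk}$, so $\mathfrak g\supset\mathfrak{sl}(V)$.

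*Conclusion.* The monodromy orbit of $v$ is therefore Zariski dense in $V$. A polynomial relation among $t,v,\dots,v^{(m)}$ is preserved by analytic continuation, so it would hold for every element of $V$. At a generic $t$, the $m$-jets of the elements of $V$ fill $\mathbb C^{m+1}$. So no such nonzero relation exists.

Thus $v'/v,\dots,v^{(m)}/v$ are algebraically independent over $\mathbb C(t)$. They lie in the differential field generated over $\mathbb C(t)$ by $H_n$, because $v'/v-D_n''/D_n'$ is rational. This field therefore has transcendence degree at least $n-1$. A nonzero differential equation of order $r$ for $H_n$ would bound that degree by $r$. Hence $r\ge n-1$. The union over $n$ of the discarded null sets is null. ∎
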